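\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\widetilde}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Time--Space Complexity of Approximate Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how many queries an algorithm with $S$ bits or qubits of memory needs to print a Fourier transform or a matrix product, entry by entry in a fixed order, with root-mean-square error $\eps$. Classically, a small constant error is as expensive as an exact answer: the costs are $n^2/S$ and $n^3/\sqrt S$. Quantum algorithms are known to do no better on the exact problems. We show that on the approximate ones their costs are
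\[
\min\Big\{\frac{n^{3/2}}{\eps\sqrt S},\ \frac{n^2}{S}\Big\}
\qquad\text{and}\qquad
\min\Big\{\frac{n^{5/2}}{\eps S^{1/4}},\ \frac{n^3}{\sqrt S}\Big\}.
\]
For dense well-conditioned linear systems at small constant error, the quantum cost is $\wt\Theta(n^2/\sqrt S)$ and the classical cost is $\Omega(n^3/S)$. This is an unconditional polynomial separation in which the whole solution is written out classically. The main ingredient is a direct product theorem for estimating many linear forms of one input, which allows the algorithm to choose the forms.
\end{abstract}

\section{Introduction}

The tradeoff between time and memory in linear algebra has been studied for over forty years. Using the method of Borodin and Cook \cite{BC82}, Yesha \cite{Yes84} and Abrahamson \cite{Abr91} proved lower bounds that hold for all sequential algorithms. With read-only input, write-only output and $S$ bits of memory, applying a fixed generic $n\times n$ matrix to a vector takes $\Omega(n^2/S)$ input queries, and multiplying two matrices takes $\Omega(n^3/\sqrt S)$. Beame, Kornerup and Whitmeyer \cite{BKW24} extended these bounds to quantum algorithms. Up to logarithms, the blocked textbook algorithms are therefore optimal for every memory size, even on a quantum computer.

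These results concern exact answers. Numerical algorithms, and quantum linear algebra in particular \cite{HHL09}, aim for less. Given a function $f$ with $m$ real outputs, scaled so that a typical output has size about one, they seek a vector $y$ with
\begin{equation}\label{eq:goal}
\|y-f(x)\|_2\le \eps\sqrt m .
\end{equation}
The known proofs count exactly correct output values, and a vector satisfying \eqref{eq:goal} need not have any. They leave open whether the tradeoffs survive approximation. We show that the classical tradeoffs do, and we find the different tradeoffs that hold for quantum algorithms.

\medskip\noindent{\bf Linear transforms.}
Call a matrix with $N$ columns \emph{flat} if its rows are unit vectors, its spectral norm is $O(1)$, and its entries are $O(1/\sqrt N)$. The Hadamard, Hartley and discrete cosine transforms are flat. For an orthogonal matrix and an input of signs, \eqref{eq:goal} is the usual relative error. In the informal statements below, $\eps$ lies between $n^{-O(1)}$ and a small constant, $S$ lies between $\mathrm{polylog}(n)$ and a small constant times the number of outputs, and outputs are printed in a predetermined order.

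\begin{theorem}[Linear transforms, informal]\label{thm:i1}
Fix a flat matrix $U\in\R^{n\times n}$. Approximating $Ux$ for $x\in[-1,1]^n$ in space $S$ takes $\wt\Theta(n^2/S)$ classical queries and $\wt\Theta(\min\{n^{3/2}/(\eps\sqrt S),\,n^2/S\})$ quantum queries.
\end{theorem}

The same holds for the complex Fourier transform. Each Fourier coefficient determines a Hartley coefficient, which gives the lower bounds, and our algorithms use only the bound on the spectral norm.

\medskip\noindent{\bf Matrix multiplication.}
The entries of a product of two random sign matrices have size about $\sqrt n$, so we scale by this amount.

\begin{theorem}[Matrix multiplication, informal]\label{thm:i2}
Approximating $AB/\sqrt n$ for $A,B\in[-1,1]^{n\times n}$ in space $S$ takes $\wt\Theta(n^3/\sqrt S)$ classical queries and $\wt\Theta(\min\{n^{5/2}/(\eps S^{1/4}),\,n^3/\sqrt S\})$ quantum queries.
\end{theorem}

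The two theorems identify the precision at which the quantum advantage ends. Up to logarithms, it is $\eps=(S/n)^{1/2}$ for transforms and $\eps=(S/n^2)^{1/4}$ for products.

\medskip\noindent{\bf Linear systems.}
Quantum linear system solvers usually return a quantum state, and the cost of reading it out makes comparison with classical solvers difficult. Under a memory bound, a polynomial advantage provably remains after a full readout.

\begin{theorem}[Linear systems, informal]\label{thm:i3}
Let the input be $b\in[-1,1]^n$ and an $n\times n$ matrix $E$ with $|E_{ij}|\le1/\sqrt n$ and $\|E\|\le1/2$. Approximating $(I+E)^{-1}b$ in space $S$ takes $\Omega(n^3/S)$ classical queries. For $\eps\ge\sqrt S/n$, it takes $\wt\Theta(n^2/(\eps\sqrt S))$ quantum queries.
\end{theorem}

\noindent{\bf Arbitrary output order.}
We also treat algorithms that choose the order of their outputs as they run. The classical lower bounds are unchanged. The quantum lower bounds lose a factor $(m/S)^{O(\eps^2)}$. This factor is constant for $\eps\le1/\sqrt{\log n}$, and it is $n^{o(1)}$ whenever $\eps=o(1)$. We do not know whether the loss is necessary for constant $\eps$. We also do not claim that the classical bound in Theorem~\ref{thm:i3} is tight.

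\subsection{Related work}

\paragraph{Time--space tradeoffs}
The closest results are the exact tradeoffs of \cite{Abr91,BKW24}, which also cover linear systems. Klauck, \v Spalek and de Wolf \cite{KSW07} derived quantum tradeoffs from direct product theorems, for sorting and for Boolean matrix products. Later work treats linear inequalities \cite{ASW09} and collision finding \cite{HM23}. The expression $n^{5/2}/S^{1/4}$ appears in \cite{BKW24} as a lower bound for the exact Boolean product. We take from this literature the division of a computation into segments \cite{BC82}, and the replacement of the memory by a maximally mixed state \cite{Aar05,KSW07}. We are not aware of earlier tradeoffs for our problems at constant error.

\paragraph{Direct product theorems}
Estimating a single linear form is approximate counting, for which Nayak and Wu \cite{NW99} proved the tight quantum lower bound by the polynomial method \cite{BBC+01}. The general strong direct product theorems \cite{She12,LR13} concern instances on disjoint sets of variables. Our forms share their variables, and the algorithm selects them.

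\paragraph{Quantum estimation of vectors}
Our algorithms assemble known tools. Jordan's gradient algorithm \cite{Jor05,GAW19} has been used for multivariate mean estimation \cite{CHJ22} and tomography \cite{ACGN23}. Quantum speedups for approximate matrix--vector products with unrestricted memory appear in \cite{CGW25}, and Ta-Shma \cite{Ta13} inverts well-conditioned matrices in quantum logarithmic space. The main contribution of this paper is the lower bounds.

\section{Technical Overview}

We describe the ideas for Theorem~\ref{thm:i1}.

\subsection{Lower bounds}
It suffices to show that $h\ll\sqrt{nk}/\eps$ queries estimate $k$ coordinates of $Ux$ only with probability $e^{-\Omega(k)}$, where $x$ is a uniform sign vector. For $k$ a large multiple of $S$, the memory cannot make up for such a small probability. The computation then needs about $n/k$ segments of $h$ queries each.

\paragraph{From estimation to oscillation}
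Suppose first that the set $K$ of coordinates is fixed. An estimate of $U_Kx$ predicts the phase $e^{\ii\ip{\xi}{x}}$, where $\xi=U_K^\top\eta$ and $\eta$ is Gaussian with entries of size about $1/\eps$. This is the Fourier approach to small-ball probabilities \cite{Hal77}. The expected prediction is a bounded polynomial $p$ of degree $2h$, and its multilinear extension satisfies
\[
\E_x\big[p(x)e^{\ii\ip{\xi}{x}}\big]=p(\ii\tan\xi_1,\dots,\ii\tan\xi_n)\prod_j\cos\xi_j .
\]
The entries of $\xi$ have typical size $\theta=\sqrt{k/n}/\eps$. The product of cosines is about $e^{-n\theta^2/2}$, while a bounded polynomial grows only to $e^{O(h\theta)}$ at this imaginary point. So the correlation is $e^{-\Omega(k/\eps^2)}$ unless $h=\Omega(n\theta)=\Omega(\sqrt{nk}/\eps)$.

\paragraph{When the algorithm chooses the coordinates}
A union bound over $K$ costs $(en/k)^k$, which is too much for constant $\eps$. We instead bound the correlation in proportion to the probability $\mu$ that $K$ is chosen. Bias the input along $\xi$ by an amount $z$, and let $Q(z)$ be the resulting probability of choosing $K$. If $h$ is slightly smaller than before, then near the origin $Q$ is within $\mu$ of a polynomial of degree much less than $k/\eps^2$. Moreover, $Q$ becomes log-convex after multiplication by $e^{O(k/\eps^2)z^2}$. Together these facts prevent $Q$ from rising far above $Q(0)=\mu$.

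\subsection{Algorithms}
We compute about $S$ outputs at a time. For a block $v$ of $k$ outputs, we apply the phase $e^{\ii\ip{z}{v}/\eps}$ to a superposition over a grid of vectors $z$, and read $v$ with Fourier transforms. The phase costs $O(\sqrt{nk}/\eps)$ queries, which is the cost that the lower bound shows to be necessary.

\section{Preliminary}

\paragraph{Notations}
We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $\ii=\sqrt{-1}$. A subscript $K$ restricts a vector or matrix to the rows in $K$. The notations $\wt O$ and $\wt\Theta$ hide powers of $\log n$. Throughout, $n$ is sufficiently large.

\subsection{Model}
The input is a list of $O(\log n)$-bit fixed-point numbers in $[-1,1]$. As in \cite{Abr91,KSW07,BKW24}, time is the number of queries to this list.

\begin{definition}[Space-bounded algorithms]
A quantum algorithm with space $S$ acts on $S$ qubits. It alternates queries $|j\rangle|b\rangle\mapsto|j\rangle|b\oplus x_j\rangle$ with arbitrary input-independent operations, which may include measurements with finitely many outcomes. An outcome may print pairs $(j,y_j)$, which cannot later be read or changed. A classical algorithm is a randomized branching program with at most $2^S$ states per layer that prints in the same way.

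The algorithm \emph{$\eps$-approximates} $f$ if, on every admissible input, with probability at least $2/3$ it prints each index exactly once and satisfies \eqref{eq:goal}. It is \emph{ordered} if the indices appear in a predetermined order. The printing times may depend on the input.
\end{definition}

\begin{definition}[Problems]
Fix a constant $\kappa\ge1$. A matrix $U\in\R^{m\times N}$ with $m\le N$ is \emph{flat} if its rows have unit norm, $\|U\|\le\kappa$, and $|U_{ij}|\le\kappa/\sqrt N$. We study the following problems, each with its number $m$ of outputs and an associated function $W$.
\begin{center}
\begin{tabular}{|l|l|l|c|c|}
\hline
Problem & Input & $f$ & $m$ & $W(k)$\\ \hline
Transform & $x$ \ ($U\in\R^{n\times n}$ is fixed and flat) & $Ux$ & $n$ & $n$\\
Product & $A,B$ & $AB/\sqrt n$ & $n^2$ & $n\sqrt k$\\
System & $\sqrt n\,E$ and $b$, with $\|E\|\le1/2$ & $(I+E)^{-1}b$ & $n$ & $n^2$\\ \hline
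\end{tabular}
\end{center}
\end{definition}

\subsection{Mathematical tools}

\begin{fact}[Polynomial method \cite{BBC+01}]\label{fact:poly}
The probability of any outcome of an $h$-query quantum algorithm on $x\in\{\pm1\}^N$ is a polynomial in $x$ of degree at most $2h$.
\end{fact}

\begin{fact}[Bernstein's growth lemma, see \cite{DL93}]\label{fact:bern}
If a complex polynomial $g$ of degree at most $D$ satisfies $|g|\le1$ on $[-1,1]$, then for all $u\in\mathbb C$,
\[
|g(u)|\le\big(|u|+\sqrt{1+|u|^2}\big)^D\le e^{D|u|}.
\]
\end{fact}

\begin{fact}[Gaussian concentration, see \cite{BLM13}]\label{fact:gauss}
An $\ell$-Lipschitz function $\Phi$ of a standard Gaussian vector has variance at most $\ell^2$, and $\Pr[\Phi\le\E\Phi-t]\le e^{-t^2/(2\ell^2)}$ for $t\ge0$.
\end{fact}

\begin{fact}[Random matrices, see \cite{Ver18}]\label{fact:norm}
There is a constant $\kappa_0\ge1$ such that, for every $r$, an $r\times r$ matrix with independent mean-zero entries in $[-1,1]$ has norm at most $\kappa_0\sqrt r$ with probability at least $1-10^{-4}$.
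\end{fact}

\section{Lower bounds for approximate linear algebra}

\begin{theorem}[Formal version of the lower bounds in Theorems \ref{thm:i1}--\ref{thm:i3}]\label{thm:lower}
There are constants $c,C>0$, depending only on $\kappa$, such that the following holds for each of the three problems. Let $0<\eps\le c$ and $\log_2n\le S\le cm$. Suppose that an algorithm with space $S$ and $T$ queries $\eps$-approximates $f$. If it is classical, then $T\ge c\,mW(S)/S$. If it is quantum, then
\[
T\ \ge\ c\,\lambda\cdot\frac mS\cdot\min\Big\{\frac{\sqrt{S\,W(S)}}{\eps},\ W(S)\Big\},
\]
where $\lambda=1$ for ordered algorithms and $\lambda=(S/m)^{C\eps^2}$ in general.
\end{theorem}

Section~\ref{sec:osc} bounds the correlation of a polynomial with a linear phase. Section~\ref{sec:dp} turns this into a direct product theorem, and Section~\ref{sec:trade} derives the tradeoffs. In this section $x$ is uniform in $\{\pm1\}^N$.

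\subsection{Correlation with a linear phase}\label{sec:osc}

\begin{lemma}[Oscillation]\label{lem:osc}
Let $p$ be a complex and $q$ a real polynomial of degree at most $D$, with $|p|\le q\le1$ on $\{\pm1\}^N$. Let $\xi\in\R^N$ and $\theta,s,L>0$ satisfy
\[
1000\le s^2\le L,\qquad \theta\sqrt L\le \frac s8,\qquad D\theta\le s^2e^{-3000L/s^2},\qquad \sum_{j:\,|\xi_j|\le\theta}\xi_j^2\ge s^2 .
\]
Then $\big|\E[p(x)e^{\ii\ip{\xi}{x}}]\big|\le e^{-s^2/4}\,\E[q]+e^{-L}$.
\end{lemma}

\begin{proof}
Let $\mu=\E[q]$. The left side is at most $\mu$, so we may assume $\mu\ge e^{-L}$. Since $\theta\le1/8$, we can choose a set $J\subseteq\{j:|\xi_j|\le\theta\}$ with $s^2\le\sum_{j\in J}\xi_j^2\le2s^2$. For $j\in J$ put $v_j=\tan\xi_j$. Then $|v_j|\le2|\xi_j|\le2\theta$ and $\sum_j v_j^2\le8s^2$. Define
\[
P(z)=\E\Big[p(x)\,e^{\ii\sum_{j\notin J}\xi_jx_j}\prod_{j\in J}(1+zv_jx_j)\Big],
\qquad
Q(z)=\E\Big[q(x)\prod_{j\in J}(1+zv_jx_j)\Big].
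\]
Both are polynomials of degree at most $D$, as one sees by averaging over the coordinates in $J$ first. For real $z$ with $|z|\le1/(2\theta)$, the product is a probability density, so $|P(z)|\le Q(z)\le1$. Also $Q(0)=\mu$. From $e^{\ii\xi_jx_j}=(1+\ii v_jx_j)\cos\xi_j$ we get
\[
\big|\E[p(x)e^{\ii\ip{\xi}{x}}]\big|=|P(\ii)|\prod_{j\in J}\cos\xi_j\le|P(\ii)|\,e^{-s^2/2}.
\]
It remains to prove $|P(\ii)|\le\mu e^{s^2/4}$. Set $u=L/s^2\ge1$, $R=2\sqrt u$ and $r=\lceil s^2/1000\rceil$.

\medskip\noindent{\bf Step 1: reducing the degree.}
Let $G$ be $P$ or $Q$, and let $G_r$ consist of its terms of degree at most $r$. Fact~\ref{fact:bern} gives $|G(z)|\le e^{2D\theta|z|}$ on $\mathbb C$. By Cauchy's estimate, the coefficient of $z^j$ has modulus at most $(2eD\theta/j)^j$ for $j\ge1$. The hypothesis on $D$ gives
\[
\beta:=\frac{2eD\theta R}{r}\le4000e\sqrt u\,e^{-3000u}\le e^{-1000u}.
\]
Therefore
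\begin{equation}\label{eq:trunc}
|G(z)-G_r(z)|\le\sum_{j>r}\beta^j\le\beta^r\le e^{-L}\le\mu
\qquad\text{for complex }|z|\le R.
\end{equation}

\noindent{\bf Step 2: bounding $Q$ in terms of $\mu$.}
On $[-R,R]$ we have $|zv_j|\le2\theta R\le1/2$. Hence $Q>0$ there, and the second derivative of $\ln\prod_j(1+zv_jx_j)$ is at least $-4\sum_jv_j^2\ge-32s^2$. Nonnegative combinations of log-convex functions are log-convex, so $\ln Q(z)+16s^2z^2$ is convex on $[-R,R]$.

Let $z_0$ maximize $g(z)=\ln(Q(z)/\mu)-9s^2z^2$ on this interval. Since $g(z_0)\ge g(0)=0$ and $\ln(Q/\mu)\le L$, we have $|z_0|\le R/6$. Thus $(\ln Q)'(z_0)=18s^2z_0$, and convexity gives
\[
\ln Q(z)\ge\ln Q(z_0)+18s^2z_0(z-z_0)-16s^2(z-z_0)^2 .
\]
Taking $z=2z_0$ and $z=0$, we obtain
\begin{equation}\label{eq:two}
Q(2z_0)\ge Q(z_0)\,e^{2s^2z_0^2}
\qquad\text{and}\qquad
Q(z_0)\le\mu\,e^{34s^2z_0^2}.
\end{equation}
We claim that $s^2z_0^2\le3r/2$. This is clear if $z_0=0$. Otherwise, the choice of $z_0$ implies $Q(z)\le Q(z_0)$ for real $|z|\le|z_0|$, and in particular $\mu\le Q(z_0)$. By \eqref{eq:trunc}, $|Q_r|\le2Q(z_0)$ on that interval. Hence
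\[
Q(2z_0)\le|Q_r(2z_0)|+\mu\le(2\cdot5^r+1)\,Q(z_0)\le e^{3r}Q(z_0),
\]
where the first step uses \eqref{eq:trunc} and the second uses Fact~\ref{fact:bern}. The first inequality of \eqref{eq:two} now proves the claim. The second gives $g(z_0)\le25s^2z_0^2\le38r$. Consequently
\begin{equation}\label{eq:Q}
Q(z)\le\mu\,e^{38r+9s^2z^2}\qquad\text{for }z\in[-R,R].
\end{equation}

\noindent{\bf Step 3: passing to the imaginary axis.}
Put $a=\sqrt r/s$, so that $a^2\le1/500$. By \eqref{eq:trunc} and \eqref{eq:Q}, we have $|P_r|\le\mu e^{47r}+\mu\le\mu e^{48r}$ on $[-a,a]$. Fact~\ref{fact:bern} and \eqref{eq:trunc} then give
\[
|P(\ii)|\le\mu e^{48r}(3/a)^r+\mu\le\mu\,(e^{50}/a)^r
=\mu\exp\big(s^2a^2(50+\ln(1/a))\big)\le\mu e^{s^2/4}.\qedhere
\]
\end{proof}

\subsection{A direct product theorem for linear forms}\label{sec:dp}

\begin{definition}[Spread matrices]
A real matrix $M$ is \emph{$(F,\rho,w)$-spread} if $\|M\|_F\ge F$, $\|M\|\le F/\sqrt\rho$, and every column has norm at most $F/\sqrt w$.
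\end{definition}

One may think of $\rho$ as the effective number of forms and of $w$ as the effective number of variables. The next two lemmas place no restriction on space.

\begin{lemma}[Quantum direct product]\label{lem:qdp}
There is an absolute constant $C_0$ with the following property. Let $\cM$ be a finite indexed family of $(F,\rho,w)$-spread matrices with $N$ columns. Suppose that $\rho\ge C_0$, $0<\alpha\le1/24$, and
\[
\frac{\rho}{\alpha^2}+\ln|\cM|\le\frac w{C_0},
\qquad
h\le\frac{\sqrt{\rho w}}{C_0\,\alpha}\;|\cM|^{-C_0\alpha^2/\rho}.
\]
If an $h$-query quantum algorithm outputs a member $M\in\cM$ and a vector $y$, then
\[
\Pr\big[\|y-Mx\|_2\le\alpha F\big]\le3e^{-\rho/60}.
\]
\end{lemma}

\begin{proof}
Set
\[
\sigma=\frac{\sqrt\rho}{6\alpha F},\qquad
s=\frac{\sigma F}4=\frac{\sqrt\rho}{24\alpha},\qquad
\theta=\frac{16s}{\sqrt w},\qquad
L=s^2+\ln|\cM|,\qquad D=2h .
\]
For $C_0$ large, these satisfy the first three conditions of Lemma~\ref{lem:osc}. Indeed, $s^2\ge\rho$, the second condition reads $L\le w/128^2$, and the third reads
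\[
h\le\frac{\sqrt{\rho w}}{768\,e^{3000}\alpha}\;|\cM|^{-3000\cdot576\,\alpha^2/\rho}.
\]

\noindent{\bf Step 1: most frequencies satisfy the fourth condition.}
Fix $M\in\cM$. Let $\eta=\sigma g$ for a standard Gaussian vector $g$, and let $\xi=M^\top\eta$. Call $\eta$ \emph{good} if $\sum_{j:|\xi_j|\le\theta}\xi_j^2\ge s^2$. Define
\[
\psi(t)=\min\big\{|t|,\ \max\{\theta-|t|,0\}\big\},
\qquad
\Phi(g)=\Big(\sum_j\psi(\xi_j)^2\Big)^{1/2}.
\]
If $\Phi\ge s$, then $\eta$ is good. Each $\xi_j$ has standard deviation at most $\sigma F/\sqrt w=\theta/4$, and $\psi(t)=|t|$ for $|t|\le\theta/2$. A standard normal $Z$ has $\E[Z^2\mathbf 1_{|Z|\le2}]\ge1/2$. Hence $\E\Phi^2\ge\sigma^2\|M\|_F^2/2\ge8s^2$.

Since $\psi$ is $1$-Lipschitz, $\Phi$ has Lipschitz constant at most $\sigma\|M\|\le4s/\sqrt\rho$. By Fact~\ref{fact:gauss}, its variance is at most $4s^2$, so $\E\Phi\ge2s$. The same fact gives
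\begin{equation}\label{eq:bad}
\Pr[\eta\text{ is not good}]\le e^{-\rho/32}.
\end{equation}

\noindent{\bf Step 2: from estimation to correlation.}
Let $p_{M,y}(x)$ be the probability of the output $(M,y)$, and put
\[
q_M=\sum_yp_{M,y},\qquad p_{M}^{\eta}=\sum_ye^{-\ii\ip{\eta}{y}}p_{M,y}.
\]
By Fact~\ref{fact:poly} these have degree at most $D$. Moreover $|p_M^\eta|\le q_M$ and $\sum_Mq_M=1$. Every vector $d$ satisfies
\[
\mathbf 1\big[\|d\|_2\le\alpha F\big]\le e^{\sigma^2(\alpha^2F^2-\|d\|_2^2)/2}=e^{\rho/72}\,\E_\eta\, e^{\ii\ip{\eta}{d}}.
\]
Taking $d=Mx-y$, we conclude that
\begin{align*}
\Pr\big[\|y-Mx\|_2\le\alpha F\big]
&\le e^{\rho/72}\sum_{M}\E_\eta\Big|\E_x\big[p_M^\eta(x)\,e^{\ii\ip{M^\top\eta}{x}}\big]\Big|\\
&\le e^{\rho/72}\sum_M\Big(\big(e^{-\rho/32}+e^{-s^2/4}\big)\E[q_M]+e^{-L}\Big)\\
&=e^{\rho/72}\big(e^{-\rho/32}+e^{-s^2/4}+e^{-s^2}\big)\ \le\ 3e^{-\rho/60}.
\end{align*}
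The second step applies Lemma~\ref{lem:osc} to good $\eta$. For the other $\eta$ it uses the trivial bound $\E[q_M]$ together with \eqref{eq:bad}. The last step uses $s^2\ge\rho$.
\end{proof}

\begin{lemma}[Classical direct product]\label{lem:cdp}
Let $\rho\ge2C_0$ and $w\ge576\,C_0\rho$. If a classical algorithm makes at most $w/2$ queries and outputs an $(F,\rho,w)$-spread matrix $M$ and a vector $y$, then
$\Pr[\|y-Mx\|_2\le F/34]\le3e^{-\rho/120}$.
\end{lemma}

\begin{proof}
Condition on the random choices and the query answers. This fixes $M$ and $y$, and the unread variables remain uniform. The columns of the variables that were read have total squared norm at most $F^2/2$. The other columns therefore form an $(F/\sqrt2,\rho/2,w/2)$-spread matrix. Subtract from $y$ the contribution of the variables that were read, and apply Lemma~\ref{lem:qdp} to this single matrix with $h=0$ and $\alpha=1/24$. This suffices because $34>24\sqrt2$.
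\end{proof}

\subsection{From direct products to tradeoffs}\label{sec:trade}

The next lemma adapts the segment argument of \cite{BC82,KSW07} to mean squared error. For ordered algorithms, let $\cK$ be the family of sets of $k$ indices that are consecutive in the predetermined order. Otherwise, let $\cK$ be the family of all sets of $k$ indices.

\begin{lemma}[Segments]\label{lem:seg}
Let $f:\{\pm1\}^N\to\R^m$ and $\cG\subseteq\{\pm1\}^N$, and let $h\ge1$ and $k\le m/4$ be positive integers. Assume that every $h$-query algorithm that outputs some $K\in\cK$ and $y\in\R^K$ has
\begin{equation}\label{eq:small}
\Pr\big[x\in\cG\ \text{ and }\ \|y-f(x)_K\|_2\le\eps\sqrt{2k}\big]<\frac{2^{-S}}{2m^2}.
\end{equation}
Consider an algorithm of the same type (classical or quantum) with space $S$ and $T$ queries. Suppose that with probability at least $1/2$ we have $x\in\cG$, each index is printed once, and \eqref{eq:goal} holds. Then $T\ge hm/(4k)$.
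\end{lemma}

\begin{proof}
Otherwise the computation can be cut into at most $m/(2k)$ segments of at most $h$ queries each. Divide the pairs printed in each segment into consecutive groups of $k$, discarding fewer than $k$ pairs per segment. A successful run has at least $m/(2k)$ groups and total squared error at most $\eps^2m$. So one of its groups has squared error at most $2\eps^2k$, and the indices of that group form a member of $\cK$.

There are at most $m^2$ ways to choose a segment and the position of a group within it. For one such choice, the event in \eqref{eq:small} holds for that group with probability at least $1/(2m^2)$. For each $x$, the memory at the start of this segment is described by a density matrix of dimension $2^S$, which is diagonal in the classical case. In the positive semidefinite order it is at most $2^S$ times the maximally mixed state. Run the segment alone from the maximally mixed state, and output the chosen group, or an arbitrary answer if its indices do not form a member of $\cK$. This $h$-query algorithm violates \eqref{eq:small}.
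\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first treat products and flat $m\times N$ transforms, with $W(k)=N$ for the latter. We use only that the algorithm succeeds with probability at least $0.6$ on uniformly random signs. Let $k=\lceil C_1S\rceil$, where $C_1$ is a large constant. We choose $c$ small after $C_1$, so that $m/k$ is as large a constant as we need.

\medskip\noindent{\bf Step 1: transforms give spread matrices.}
For $K\in\cK$, the matrix $M_K=U_K$ is $(F,\rho,w)$-spread with
\[
F=\sqrt k,\qquad\rho=k/\kappa^2,\qquad w=N/\kappa^2 .
\]
Take $\cG$ to be the whole cube.

\medskip\noindent{\bf Step 2: products give spread matrices.}
Let $\cG$ consist of the pairs with $\|A\|,\|B\|\le\kappa_0\sqrt n$. It has probability at least $0.99$ by Fact~\ref{fact:norm}. Given $K\subseteq[n]^2$ of size $k$, call a row or column \emph{light} if it contains at most $\sqrt{2k}$ positions of $K$. At most $\sqrt{k/2}$ rows and at most $\sqrt{k/2}$ columns are not light, and they meet in at most $k/2$ positions. Hence at least $k/4$ positions of $K$ lie in light rows, or at least $k/4$ lie in light columns.

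Consider the sets $K$ of the first kind, and fix $B$ with $\|B\|\le\kappa_0\sqrt n$. Let $M_K$ map $A$ to the entries of $AB/\sqrt n$ at the positions of $K$ in light rows. Its rows are unit vectors and $\|M_K\|\le\kappa_0$. The column of a variable $A_{i\ell}$ has at most $\sqrt{2k}$ nonzero entries, each equal to $\pm1/\sqrt n$. So $M_K$ is spread with
\[
F=\sqrt k/2,\qquad\rho=k/(4\kappa_0^2),\qquad w=n\sqrt k/6 .
\]
Sets of the second kind are handled in the same way with $A$ fixed. We bound the probability in \eqref{eq:small} separately for the two kinds, which costs a factor of two.

\medskip\noindent{\bf Step 3: choosing the segment length.}
In both problems, $\rho=\Theta(k)$, $w=\Theta(W(k))$, and $W(k)\ge k\sqrt{m/k}$. The event in \eqref{eq:small} implies that the forms in $M_K$ are estimated with error at most $3\eps F$. Since $m\le n^2\le4^S$, we can choose $C_1$ so that
\[
\rho\ge\max\{2C_0,\ \ln m\}\qquad\text{and}\qquad6e^{-\rho/120}<2^{-S}/(2m^2).
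\]
For classical algorithms, Lemma~\ref{lem:cdp} gives \eqref{eq:small} with $h=\lfloor w/2\rfloor$. Lemma~\ref{lem:seg} then gives $T=\Omega(mW(S)/S)$.

For quantum algorithms, put $\alpha=\max\{3\eps,\sqrt{2C_0\rho/w}\}$. Then $\alpha^2\le9\eps^2+O(\sqrt{k/m})$, so $\alpha\le1/24$. Also $\rho/\alpha^2\le w/(2C_0)$, and
\[
\ln|\cK|\le k\ln(em/k)\le w/(2C_0),
\]
because $w=\Omega(k\sqrt{m/k})$ and $m/k$ is large. So Lemma~\ref{lem:qdp} gives \eqref{eq:small} with
\[
h=\Big\lfloor\frac{\sqrt{\rho w}}{C_0\alpha}\,|\cK|^{-C_0\alpha^2/\rho}\Big\rfloor .
\]
For ordered algorithms, $|\cK|\le m\le e^\rho$, so $|\cK|^{-C_0\alpha^2/\rho}=\Omega(1)$. In general,
\[
|\cK|^{-C_0\alpha^2/\rho}\ge\exp\Big(-O\big(\eps^2+\sqrt{k/m}\big)\ln\frac{em}k\Big)=\Omega\big((S/m)^{O(\eps^2)}\big).
\]
For small $c$ this is $\Omega((k/m)^{1/4})$, so the number inside the floor is $\Omega(k)$ and rounding loses only a constant factor. Thus $h=\Omega(\lambda\min\{\sqrt{kW(k)}/\eps,\,W(k)\})$, and Lemma~\ref{lem:seg} gives the stated bound.

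\medskip\noindent{\bf Step 4: linear systems.}
Let $r$ be a power of two with $n/6<r\le n/3$. Let $H$ be an $r\times r$ Hadamard matrix with entries $\pm1$, and let $X\in\{\pm1\}^{r\times r}$ be uniform. Fix a constant $\gamma\le1/(2\kappa_0)$ that is a power of two. Set
\[
E=-\frac{\gamma}{\sqrt n}\begin{pmatrix}0&H&0\\0&0&X\\0&0&0\end{pmatrix},
\qquad
b=\begin{pmatrix}0\\0\\ \mathbf 1\end{pmatrix},
\]
padded with zeros to dimension $n$. By Fact~\ref{fact:norm}, this input is admissible with probability at least $0.99$. The first $r$ coordinates of $(I+E)^{-1}b=b-Eb+E^2b$ are
\[
\frac{\gamma^2}{n}HX\mathbf 1=\frac{\gamma^2r}{n}\,U\,\mathrm{vec}(X),
\qquad\text{where }U=\frac1r\,H\otimes\mathbf 1^\top
\]
and $\mathrm{vec}$ lists the entries row by row. The $r\times r^2$ matrix $U$ has orthonormal rows and entries $\pm1/r$, so it is flat. A query to $(E,b)$ can be simulated with at most two queries to $X$ and $O(\log n)$ space. We therefore obtain an algorithm for this transform with error $O(\eps)$, space $O(S)$, at most $2T$ queries, and success probability at least $0.6$. It is ordered if the solver is. Steps 1 and 3, with $r$ outputs and $N=r^2$, complete the proof.
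\end{proof}

\section{Algorithms for approximate linear algebra}

\begin{theorem}[Formal version of the upper bounds in Theorems \ref{thm:i1}--\ref{thm:i3}]\label{thm:upper}
Let $n^{-O(1)}\le\eps\le1$ and $C\log^2n\le S\le m$, for a sufficiently large constant $C$. Each of the three problems is $\eps$-approximated by an ordered quantum algorithm with space $S$ and
\[
\wt O\Big(\frac mS\cdot\frac{\sqrt{S\,W(S)}}{\eps}\Big)
\]
queries. Transforms and products are also $\eps$-approximated by ordered classical algorithms with space $S$ and $\wt O(mW(S)/S)$ queries. All of these algorithms achieve error $\eps$ in every coordinate.
\end{theorem}

\subsection{Reading out a block of coordinates}

A unitary \emph{block-encodes} a matrix $X$ if $X$ is its top-left block. A known matrix of norm at most one can be block-encoded without queries. If $X\in[-1,1]^{a\times b}$ consists of input entries, then $X/\sqrt{ab}$ can be block-encoded with two queries and $O(\log n)$ qubits. Products and convex combinations of block-encoded matrices can be block-encoded, with the costs adding up. We use these standard constructions and the following two results.

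\begin{fact}[\cite{LC19,GSLW19}]\label{fact:qsvt}
Let $V$ block-encode $X$, and let $0<\delta<1/2$. With $O(1)$ additional qubits and controlled uses of $V$ and $V^\dagger$, one can block-encode a matrix within spectral distance $\delta$ of
\begin{enumerate}
\item $e^{\ii tX}$, with $O(t+\log(1/\delta))$ uses, if $X$ is Hermitian and $t>0$;
\item $\gamma X$, with $O(\gamma\log(\gamma/\delta))$ uses, if $\gamma>1$ and $\|\gamma X\|\le2/3$.
\end{enumerate}
\end{fact}

The next lemma is Jordan's algorithm \cite{Jor05}, used as in \cite{GAW19,CHJ22,ACGN23}. We include the proof to account for space. Put $\tau=5/\eps$, let $\Gamma=n^{O(1)}$ be a power of two larger than $2(\tau n+5)$, and define the centered grid
\[
Z=\Big\{\frac{a-(\Gamma-1)/2}{\Gamma}:\ a=0,\dots,\Gamma-1\Big\}.
\]

\begin{lemma}[Block readout]\label{lem:read}
Let $v\in[-n,n]^k$ depend on the input, where $k\le n^2$, and let $\Lambda\ge1$. Suppose that a $q$-query circuit, controlled on $z\in Z^k$, block-encodes a scalar $a_z$. Suppose also that $|\Lambda a_z-\ip zv|\le10^{-4}\eps$ for all but a $10^{-4}$ fraction of $z$. Then all coordinates of $v$ can be estimated within $\eps$, with probability $1-n^{-3}$, using $O(q\Lambda\log n/\eps)$ queries and $O(k\log^2n)$ qubits besides those of the circuit.
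\end{lemma}

\begin{proof}
Averaging the circuit with its inverse replaces $a_z$ by its real part. This block-encodes a Hermitian diagonal matrix indexed by $z$. Apply Fact~\ref{fact:qsvt}(1), with $t=2\pi\tau\Lambda$ and $\delta=10^{-4}$, to the uniform superposition over $Z^k$. The result is within Euclidean distance
\[
10\pi\cdot10^{-4}+2\cdot10^{-2}+\delta+\sqrt{2\delta}<1/12
\]
of the product state $\Gamma^{-k/2}\sum_ze^{2\pi\ii\tau\ip zv}|z\rangle$.

On that product state, an inverse Fourier transform of the $j$-th register returns $\tau v_j$ modulo $\Gamma$, up to error $5$, with probability at least $5/6$ \cite[Section 5.2]{NC00}. By the choice of $\Gamma$, this determines $v_j$ within $\eps$. On the actual state, each coordinate is therefore correct with probability at least $3/4$. Repeat $O(\log n)$ times, store the results, and take the median in each coordinate.
\end{proof}

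\subsection{Query and space analysis}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Divide the outputs into $O(m/k)$ blocks of size at most $k=\Theta(S/\log^2n)$. For products, take $k=r^2$ and use submatrices of side at most $r$. We apply Lemma~\ref{lem:read} to one block $v=f(x)_K$ at a time, print the estimates, and reset the memory. It suffices to achieve $q\Lambda=\wt O(\sqrt{kW(k)})$ with $O(\log^2n)$ auxiliary qubits.

\medskip\noindent{\bf Transforms.}
We have
\[
\ip zv=\kappa\sqrt{kn}\,\Big\langle\frac{U_K^\top z}{\kappa\sqrt k},\ \frac x{\sqrt n}\Big\rangle .
\]
The first vector is known given $z$ and has norm at most one. The second is block-encoded with two queries. So $q=O(1)$ and $\Lambda=\kappa\sqrt{kn}$.

\medskip\noindent{\bf Products.}
Pad the block with zeros to size $r\times r$, and view $z$ as an $r\times r$ matrix. Let $a,b\in[-1,1]^{rn}$ list the relevant rows of $A$ and columns of $B$. Then
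\[
\ip zv=\kappa_0\,r^{3/2}\sqrt n\;\Big\langle\frac a{\sqrt{rn}},\ \Big(\frac z{\kappa_0\sqrt r}\otimes I_n\Big)\frac b{\sqrt{rn}}\Big\rangle .
\]
By Fact~\ref{fact:norm}, the middle matrix has norm at most one for all but a $10^{-4}$ fraction of $z$. For the other $z$ we replace it by zero. So $q=O(1)$ and $\Lambda=\kappa_0k^{3/4}\sqrt n=\kappa_0\sqrt{kW(k)}$.

\medskip\noindent{\bf Systems.}
Two queries block-encode $E/\sqrt n$. By Fact~\ref{fact:qsvt}(2), $O(\sqrt n\log n)$ queries block-encode $4E/3$ to any inverse polynomial error. Now
\[
\frac14(I+E)^{-1}=\sum_{j\ge0}\frac14\Big(\frac34\Big)^j\Big(-\frac{4E}3\Big)^j
\]
is a convex combination of products. Keeping $O(\log n)$ terms, we block-encode it to inverse polynomial error with $\wt O(\sqrt n)$ queries. The terms share their auxiliary registers, so $O(\log^2n)$ qubits suffice. Multiplying on the right by $b/\sqrt n$, and on the left by $z^\top/\sqrt k$ placed on the coordinates in $K$, gives $q=\wt O(\sqrt n)$ and $\Lambda=4\sqrt{kn}$. Hence $q\Lambda=\wt O(n\sqrt k)$.

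\medskip\noindent{\bf Classical algorithms.}
These are the usual blocked algorithms. For a transform, keep the $k$ running sums of a block to $O(\log n)$ bits and read $x$ once. For a product, read the $2r$ relevant entries for each inner index and update the $r^2$ running sums. Either way a block costs $O(W(k))$ queries.
\end{proof}

\end{document}
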